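\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\D}{\Delta}
\newcommand{\be}{\beta_{\mathrm{even}}}
\newcommand{\bo}{\beta_{\mathrm{odd}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{The degree-diameter problem for minor-closed graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every proper minor-closed class and every $k\geq2$, we prove that the largest graph in the class with maximum degree at most $\D$ and diameter at most $k$ has $\beta\D^{\floor{k/2}}+O(\D^{\floor{k/2}-1})$ vertices, where $\beta$ is the fractional matching number of a finite family of cliques. For $K_t$-minor-free graphs, $\beta=\Theta(t^{2/3})$ if $k$ is even and $\beta=\Theta(t\sqrt{\log t})$ if $k$ is odd. For planar graphs and odd $k$ we obtain $\beta=\frac92$, and for every surface and even $k$ we obtain $\beta=\frac32$. For given treewidth or Euler genus, $\beta$ is determined up to an additive constant. We also find the correct dependence on the arboricity.
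\end{abstract}
\maketitle

\section{Introduction}

For a graph class $\GG$, let $N(\D,k,\GG)$ denote the largest order of a graph in $\GG$ whose degrees are at most $\D$ and whose diameter is at most $k$. Throughout, $\D\geq3$, $k\geq2$ and $\ell:=\floor{k/2}$. Write $B_j(v)$ for the set of vertices within distance $j$ of $v$. Its size is at most the Moore bound
\[M_j:=\frac{\D(\D-1)^j-2}{\D-2}\leq(\D-1)^j+4(\D-1)^{j-1}\leq3(\D-1)^j.\]
For unrestricted graphs and fixed $k$, the bound $M_k$ is asymptotically attained \cite{CK}.

Pineda-Villavicencio and Wood \cite{PW} showed that sparse graphs are much smaller. They proved that graphs of arboricity $b$ have at most $4k(2b)^k\D^\ell+1$ vertices, and they determined the answer for treewidth $t$ up to a constant factor. For $K_t$-minor-free graphs they deduced the bound $4k(ct\sqrt{\log t})^k\D^\ell$, and posed the problem of improving the coefficient of $\D^\ell$.

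Our main result (Theorem~\ref{main}) identifies this coefficient for every proper minor-closed class, as the value of a finite extremal problem. If the class is closed under adding leaves, then the coefficient depends only on the parity of $k$, and the relative error is $O(1/\D)$ uniformly in $k$. The table below gives the coefficient of $(\D-1)^\ell$ for large $\D$, with new results in bold.

\begin{center}\small
\begin{tabular}{llll}
\hline
graph class & $k$ & earlier bounds & coefficient\\\hline
\textbf{arboricity $b\geq2$} & fixed & $\Omega(b^{k/2-2})$ for even $k$; $O(b^{\ceil{k/2}})$ & $\boldsymbol{\Theta(b^{\ceil{k/2}})}$\\
\textbf{$K_t$-minor-free} & odd & $\Omega(t)$; $O(t\sqrt{\log t})$ & $\boldsymbol{\Theta(t\sqrt{\log t})}$\\
\textbf{$K_t$-minor-free} & even & $O(t\sqrt{\log t})$; $O(t^{2/3})$ for $k=2$ & $\boldsymbol{\Theta(t^{2/3})}$\\
treewidth $t$ & odd & & $t+1$\\
\textbf{treewidth $t$} & even & $\geq\frac12\sqrt{t+1}$; $\leq\frac32\sqrt{t+1}$ & $\boldsymbol{\sqrt{t+1}-O(1)}$\\
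\textbf{Euler genus $g$} & odd & $\geq\sqrt{6g}$; $O(g^{3/2}+1)$ & $\boldsymbol{\sqrt{6g}+O(1)}$\\
\textbf{Euler genus $g$} & even & $\geq\frac32$; $O(g+1)$ & $\boldsymbol{3/2}$\\
\textbf{planar} & odd & $\geq\frac92$; $O(1)$; $=\frac92$ for $k=3$ & $\boldsymbol{9/2}$\\\hline
\end{tabular}
\end{center}

For $K_t$-minor-free graphs, the upper bound $O(t\sqrt{\log t})$ follows from the work of Bousquet et al.\ \cite{BCE} on fractional packings of balls. We show that it is optimal for odd $k$ but not for even $k$, which settles the problem from \cite{PW} up to an absolute constant factor whenever $\D\geq t^4$ (see Section~\ref{sec:complete}). The case $k=2$ should be credited to the recent preprint \cite{Weg} on colouring squares. It obtains the bound $O(t^{2/3})\D$ for large $\D$, using the same theorem on line graphs \cite{DDF} and the same kind of example as we do.

For graphs on surfaces, the previous upper bounds for general $k$ are due to Nevo, Pineda-Villavicencio and Wood \cite{NPW}. The value $\frac32$ was known for planar graphs \cite{Tis}, and for every surface when $k=2$ \cite{KS}. Feria-Pur\'on and Pineda-Villavicencio \cite{FP} conjectured it for every surface and every even $k$, and we prove their conjecture. The planar lower bound $\frac92$ is due to Fellows, Hell and Seyffarth \cite{FHS,FHS2}. Dailly et al.\ \cite{DDG} proved it optimal for $k=3$ by a reduction to fractional matchings. Theorem~\ref{main} extends their reduction to all diameters and all proper minor-closed classes, and with their matching bound it settles the planar case for every odd $k$ (see Section~\ref{sec:tw}).

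\section{Basic Constructions}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{pattern} is a pair $(\Gamma,\FF)$, where $\Gamma$ is a graph and $\FF$ is a non-empty family of non-empty cliques with union $V(\Gamma)$. It is \emph{intersecting} if any two members of $\FF$ intersect, and \emph{touching} if any two touch. It \emph{suits} $k$ if $k$ is even and it is intersecting, or $k$ is odd and it is touching.

A \emph{fractional matching} is a function $w\colon\FF\to\mathbb{R}_{\geq0}$ with $\sum_{F\ni x}w(F)\leq1$ for each vertex $x$. The maximum of $\sum_Fw(F)$ is a rational number $\nu^*(\FF)\geq1$.

Let $\Gamma[m,j]$ be obtained from $\Gamma$ by adding, for each $F\in\FF$, $m$ disjoint complete $m$-ary trees of height $j$, with each root joined to all of $F$. A pattern is \emph{$j$-admissible} for $\GG$ if $\Gamma[m,j]\in\GG$ for all $m$, and \emph{admissible} means $0$-admissible. A class is \emph{leaf-closed} if it contains $K_1$ and is closed under attaching a new vertex of degree 1. For such a class, an admissible pattern is $j$-admissible for every $j$.

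The next lemma abstracts the treewidth constructions of \cite{PW}.

\begin{lemma}\label{lower}
Let $\GG$ be minor-closed, and let $(\Gamma,\FF)$ be an $(\ell-1)$-admissible pattern that suits $k$. If $\D\geq h:=|V(\Gamma)|+|\FF|$, then
\[N(\D,k,\GG)\geq\nu^*(\FF)\,(1-h/\D)^2(\D-1)^\ell.\]
\end{lemma}

\begin{proof}
Let $w$ be an optimal fractional matching. Let $T$ be the tree of height $\ell-1$ whose root has $\D-|V(\Gamma)|$ children and whose other non-leaf vertices have $\D-1$ children. (If $\ell=1$ then $T$ is one vertex.) For each $F\in\FF$ add $\floor{w(F)(\D-|V(\Gamma)|)}$ copies of $T$, with roots joined to $F$.

The result is a subgraph of $\Gamma[\D,\ell-1]$ with maximum degree at most $\D$. Every vertex is within distance $\ell$ of all the vertices of some $F\in\FF$, so the diameter is at most $k$. There are at least $\nu^*(\FF)(\D-h)$ copies of $T$, each with at least $(1-h/\D)(\D-1)^{\ell-1}$ vertices.
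\end{proof}

For $q\geq3$, the edges of $K_q$ at a given vertex form a clique of order $q-1$ in the line graph $L(K_q)$. We call these $q$ cliques \emph{stars}. Each vertex is in two stars, and any two stars share exactly one vertex. So the stars form an intersecting pattern, and the weights $\frac12$ give $\nu^*\geq q/2$.

\section{Arboricity}

In this section we determine the dependence on $b$. The upper bound is the count from \cite{PW}, done without discarding powers of $b$; compare \cite{AH}. The new part is the construction, which is a variant of the de Bruijn graph.

\begin{theorem}\label{arb}
Let $\mathcal{A}_b$ be the class of graphs with arboricity at most $b$. If $b\geq2$ and $\D\geq2b$, then
\[4^{-k}\,b^{\ceil{k/2}}\D^\ell\leq N(\D,k,\mathcal{A}_b)\leq2^{k+2}\,b^{\ceil{k/2}}\D^\ell.\]
\end{theorem}

\begin{proof}
Orient an $n$-vertex graph in $\mathcal{A}_b$ with outdegrees at most $b$. Every path can be traversed so that at least half of its edges point forwards. From a given vertex there are at most $2^jb^{\ceil{j/2}}\D^{\floor{j/2}}$ such paths of length $j$. Hence $\binom n2\leq n(2^{k+1}-2)b^{\ceil{k/2}}\D^\ell$, giving the upper bound.

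Now let $a:=\floor{\frac{b+1}3}\geq\frac b4$ and $m:=\floor{\frac{\D-b+2}2}\geq\frac\D4$. Let $\Sigma:=[a]\times[m]$, and write $c(x)$ for the first coordinate of $x\in\Sigma$. Define a graph $H$ on $\Sigma^\ell\cup(\Sigma^{\ell-1}\times[a]^2)$ by joining each triple $(w,i,j)$ to
\begin{itemize}
\item the words $xw$ with $c(x)=i$, and the words $wy$ with $c(y)=j$;
\item the other triples of the form $(w,i',j)$ or $(w,i,j')$.
\end{itemize}
Words have degree at most $2a$. Triples have degree at most $2m+2a-2$, and have $2a-2$ neighbours among the triples.

In two steps we can go from $xw$ to $wy$ via $(w,c(x),c(y))$, and from $(w,i,j)$ to $wy$ via $(w,i,c(y))$, for any $y\in\Sigma$. So every word is within distance $2\ell$ of every vertex. If $\ell\geq2$, then from any triple we reach, in $2\ell-2$ steps, a word $xw'$ with $w'$ prescribed. We then reach $(w',i',j')$ via $(w',c(x),j')$. If $\ell=1$, then any two triples are clearly within distance 2. Thus $H$ has diameter at most $2\ell$.

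Take $G:=H$ for even $k$, and the cartesian product $G:=H\,\square\,K_a$ for odd $k$. Then $G$ has diameter at most $k$, maximum degree at most $\D$, and at least $a^{\ceil{k/2}}m^\ell$ vertices. Deleting the copies of words first shows that $G$ is $(3a-1)$-degenerate. So its arboricity is at most $3a-1\leq b$.
\end{proof}

\section{Minor-Closed Classes}

Let $\be(\GG)$ and $\bo(\GG)$ be the suprema of $\nu^*(\FF)$ over the admissible patterns that are intersecting and touching, respectively. This section proves the following.

\begin{theorem}\label{main}
Let $\GG$ be a proper minor-closed class.
\begin{enumerate}
\item[(a)] If $\GG$ is leaf-closed, then $\be(\GG)$ and $\bo(\GG)$ are attained. Moreover, there is a constant $C=C(\GG)$ such that for all $\D\geq3$ and $k\geq2$,
\[\big|N(\D,k,\GG)-\beta(\D-1)^\ell\big|\leq C(\D-1)^{\ell-1},\]
where $\beta=\be(\GG)$ for even $k$ and $\beta=\bo(\GG)$ for odd $k$.
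\item[(b)] In general, the same estimate holds with $C=C(\GG,k)$, where $\beta$ is the maximum of $\nu^*(\FF)$ over the $(\ell-1)$-admissible patterns that suit $k$ (and $\beta=0$ if there are none).
\end{enumerate}
\end{theorem}

Fix $t\geq3$ with $K_t\notin\GG$. By \cite{Kos,Tho} there is a positive integer $d=O(t\sqrt{\log t})$ such that $|E(H)|\leq d|V(H)|$ for every $K_t$-minor-free graph $H$. We use the following result.

\begin{theorem}[Bousquet et al.\ \cite{BCE}]\label{balls}
There is a constant $c_t$ such that, for every family of balls in a $K_t$-minor-free graph, either $p$ of the balls are pairwise disjoint, or some set of at most $c_tp$ vertices meets them all.
\end{theorem}

The next lemma is a variant of a sampling argument from \cite{BCE}, which builds on \cite{CEV}.

\begin{lemma}\label{light}
Let $G$ be $K_t$-minor-free, let $U\subseteq V(G)$, and let $m\geq1$. Call a vertex $x$ \emph{light} if $|B_\ell(x)\cap U|\leq m$. Then there are at most $8dm|U|$ pairs $\{u,v\}\subseteq U$ for which some light $x\in B_\ell(u)$ is equal or adjacent to some light $y\in B_\ell(v)$.
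\end{lemma}

\begin{proof}
Fix $x,y$ for each of the $L$ such pairs. Keep each vertex of $U$ independently with probability $p:=1/(4m)$. Assign each vertex of $G$ to its nearest kept vertex (if any), breaking ties by a fixed order. The resulting cells are connected, and contracting them gives a minor $H$.

With probability at least $p^2(1-2mp)=p^2/2$, the kept vertices in $B_\ell(x)\cup B_\ell(y)$ are exactly $u$ and $v$. Suppose this happens. If $z$ is on a shortest $ux$-path and $u'\notin\{u,v\}$ is kept, then
\[\dist(u',z)>\ell-\dist(z,x)\geq\dist(u,z).\]
The same applies to a shortest $vy$-path. So some $uv$-walk lies in the cells of $u$ and $v$, and $uv\in E(H)$. Taking expectations in $|E(H)|\leq d|V(H)|$ gives $Lp^2/2\leq dp|U|$.
\end{proof}

\begin{lemma}\label{clique}
Let $G$ be $K_t$-minor-free with maximum degree at most $\D$, and let $S\subseteq V(G)$. There are a minor $\Gamma$ of $G$ with vertex set $S$, and a set $Z$ of at most $3d|S|M_{\ell-1}$ vertices, such that $S\cap B_\ell(v)$ is a clique of $\Gamma$ for every $v\notin Z$.
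\end{lemma}

\begin{proof}
Start with $\Gamma$ edgeless and $Z:=\bigcup_{x\in S}B_{\ell-1}(x)$. Suppose that $v\notin Z$, and that distinct $x,y\in S\cap B_\ell(v)$ are non-adjacent in $\Gamma$. Take shortest paths from $v$ to $x$ and to $y$. Both have length $\ell$. Let $x',y'$ be their penultimate vertices, and let $T_v$ be their union with $x,y$ removed. Add $xy$ to $\Gamma$, add $B_{\ell-1}(x')\cup B_{\ell-1}(y')$ to $Z$, and repeat while possible.

Each $T_v$ is connected and avoids $S$, and each $z\in T_v$ has $\dist(v,z)=\ell-\dist(z,S)$. If $z$ also lay in a later set $T_u$, then $\dist(u,z)=\dist(v,z)$. So $u\in B_{\ell-1}(x')\cup B_{\ell-1}(y')$, contrary to $u\notin Z$. Thus the sets $T_v$ are disjoint, and $\Gamma$ is a minor of $G$. Finally, $|Z|\leq(|S|+2|E(\Gamma)|)M_{\ell-1}\leq3d|S|M_{\ell-1}$.
\end{proof}

The main step extracts a pattern of bounded size. It uses sunflowers, in the sense of Erd\H{o}s and Rado, whose members are balls.

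\begin{lemma}\label{structure}
There is a constant $C=C(\GG)$ with the following property. Let $G\in\GG$ have maximum degree at most $\D$ and diameter at most $k$. Then there are disjoint vertex sets $X_1,\dots,X_r$, with $0\leq r\leq C$, that cover all but $CM_{\ell-1}$ vertices, and there are sets $A_1,\dots,A_r$, each of size less than $t$, with union $S$, such that:
\begin{enumerate}
\item[(i)] $A_i\subseteq B_\ell(v)$ for every $v\in X_i$;
\item[(ii)] if $r\geq1$, then there is a graph $\Gamma$ on $S$ such that $(\Gamma,\{A_1,\dots,A_r\})$ is an admissible pattern that suits $k$;
\item[(iii)] this $\Gamma$ has a minor model in $G$ with at most $Ck$ vertices, in which the branch set of each $x\in S$ contains $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many patterns with at most $tr$ vertices. So there is an integer $m(r)$ such that each of them with $\Gamma[m(r),0]\in\GG$ is admissible. Let $a(r):=m(r)+t^2$ and $p(r):=tr+9dr^2a(r)^2$.

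\smallskip\emph{Step 1: Finding sunflowers.}
A \emph{cluster} is a pair $(X,A)$ with $|A|<t$ and $A\subseteq B_\ell(v)$ for all $v\in X$. We maintain a list of clusters whose sets $X$ are disjoint. Vertices in no set $X$ are \emph{discarded}. We ensure that every undiscarded vertex has distance at least $\ell$ from the union $S$ of the sets $A$. Hence for $v\in X$, the \emph{petal} $B_\ell(v)\setminus A$ is the ball of radius $\ell$ about $v$ in $G-A$.

Start with the one cluster $(V(G),\emptyset)$. Suppose that there are currently $r$ clusters, and that one of them, $(X,A)$, does not contain $p(r)$ vertices with pairwise disjoint petals. By Theorem~\ref{balls}, some $Y\subseteq V(G)\setminus A$ with $|Y|\leq c_tp(r)$ meets all its petals. Partition $X$ into sets $X_y\subseteq B_\ell(y)$, for $y\in Y$.
\begin{itemize}
\item If $|A|\leq t-2$, replace $(X,A)$ by the clusters $(X_y,A\cup\{y\})$. Then discard every vertex within distance $\ell-1$ of $Y$.
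\item If $|A|=t-1$, delete $(X,A)$ and discard $X$. As $G$ has no $K_t$-minor, Lemma~\ref{clique} applied to $A\cup\{y\}$ gives $|X_y|\leq3dtM_{\ell-1}$.
\end{itemize}
Either way, at most $3dtc_tp(r)M_{\ell-1}$ vertices are discarded. Repeat while possible.

Let $r_j$ count the clusters with $|A|=j$. Each step lowers some $r_j$ by one, raises $r_{j+1}$ (if $j<t-1$) by at most $c_tp(r)$, and fixes the other entries. So $(r_0,\dots,r_{t-1})$ decreases lexicographically, and each vector has finitely many possible successors. By K\H{o}nig's lemma, only finitely many sequences of vectors start at $(1,0,\dots,0)$ and obey these rules. The rules depend only on $\GG$. Hence the number of steps and the number of clusters are bounded in terms of $\GG$, and $O_\GG(M_{\ell-1})$ vertices are discarded in total.

Let $(X_1,A_1),\dots,(X_r,A_r)$ be the final list. Then (i) holds, and we may assume that $r\geq1$.

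\smallskip\emph{Step 2: Separating the petals.}
Write $a:=a(r)$ and $s:=9dr^2a^2$. Since $|S|\leq tr$, each $X_i$ contains a set $U_i$ of $s$ vertices whose petals are pairwise disjoint and avoid $S$. These petals are balls of radius $\ell$ in $G-S$, and each vertex is in at most $r$ of them. Apply Lemma~\ref{light} to $G-S$, with $U:=\bigcup_iU_i$ and $m:=r$. It shows that at most $8dr^2s$ pairs in $U$ are within distance $2\ell+1$ in $G-S$.

Choose $a$ vertices at random from each $U_i$. The expected number of such pairs chosen is at most $8dr^2s(a/s)^2<1$. So there are vertices $v_{i,j}\in U_i$, for $i\in[r]$ and $j\in[a]$, at pairwise distance more than $2\ell+1$ in $G-S$. Their petals $P_{i,j}$ are connected, disjoint and pairwise non-adjacent. Each vertex of $A_i$ has a neighbour in $P_{i,j}$, since it is at distance exactly $\ell$ from $v_{i,j}$.

\smallskip\emph{Step 3: Forming the pattern.}
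Let $i,i'\in[r]$, possibly equal, and let $u:=v_{i,1}$ and $v:=v_{i',2}$. A shortest $uv$-path has length at most $k\leq2\ell+1$, so it contains some $z\in S$. Both $\dist(u,z)$ and $\dist(v,z)$ are at least $\ell$, and their sum is at most $k$. Note that $B_\ell(u)\cap S=A_i$ and $B_\ell(v)\cap S=A_{i'}$.

If $k$ is even, then $z\in A_i\cap A_{i'}$. If $k$ is odd, then either $z\in A_i$ and $z$ is in or adjacent to $B_\ell(v)=A_{i'}\cup P_{i',2}$, or the symmetric statement holds. In particular, taking $i=i'$ shows that each $A_i$ is non-empty.

For each $i$, contract $P_{i,1}$ and $P_{i,2}$ into a vertex of $A_i$. The sets $A_i$ now pairwise touch. Contract at most $\binom{t-1}2$ further petals into vertices of $A_i$ to make it a clique. Let $\Gamma$ be the resulting graph on $S$. Each cluster has at least $m(r)$ unused petals, and contracting each to a single vertex shows that $\Gamma[m(r),0]$ is a minor of $G$. This proves (ii).

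Each edge of $\Gamma$ is an edge of $G[S]$, or is realised by a path with at most $2\ell+1$ vertices in one contracted petal. Keeping only these paths gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{structure} to an extremal graph $G$, and let $\FF:=\{A_1,\dots,A_r\}$. By (i), the sets $X_i$ with $x\in A_i$ are disjoint subsets of $B_\ell(x)$. So $w(F):=\sum_{i:A_i=F}|X_i|/M_\ell$ is a fractional matching, and
\begin{equation}\label{frac}
|V(G)|\leq\nu^*(\FF)M_\ell+CM_{\ell-1},
\end{equation}
where $\nu^*(\emptyset):=0$.

(a) Let $\beta'$ be the maximum of $\nu^*$ over the finitely many admissible patterns that suit $k$ and have at most $tC$ vertices. Then \eqref{frac} and Lemma~\ref{lower} give the required estimate with $\beta'$ in place of $\beta$. (The values of $\D$ excluded in Lemma~\ref{lower} are absorbed by the constant.) Now apply Lemma~\ref{lower} to any admissible pattern that suits $k$, and let $\D\to\infty$. This shows that its value is at most $\beta'$, so $\beta'=\beta$.

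(b) Constants may now depend on $k$. Choose $m$ so that every pattern with at most $tC$ vertices and $\Gamma[m,\ell-1]\in\GG$ is $(\ell-1)$-admissible. Drop each cluster with $|X_i|\leq C'\D^{\ell-1}$, where $C'$ is a large constant, and restrict $\Gamma$ to the union of the remaining sets $A_i$. This only changes the constant in \eqref{frac}. It suffices to show that $\Gamma[m,\ell-1]$ is a minor of $G$, since the argument for (a) then applies.

Starting from the model in (iii), we add the at most $rm$ trees one by one, each using a bounded number of vertices. Let $Y\supseteq S$ be the set of vertices used so far. Its size has a bound that does not depend on $C'$. Suppose that we need a tree attached to $A_i$. Fix $x\in A_i$ and let $m':=m+t\ell$. Mark the vertices of $X_i$ at distance at least $\ell$ from $Y$. If $C'$ is large enough, then more than $\ell m'\D^{\ell-1}$ vertices are marked. They all have depth $\ell$ in a breadth-first tree rooted at $x$.

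Consider any rooted tree with at most $\D$ children per vertex and more than $jm'\D^{j-1}$ marked vertices at depth $j\geq1$. It contains a complete $m'$-ary tree of height $j$ with the same root and with marked leaves. This is clear for $j=1$. For $j\geq2$, if fewer than $m'$ children were roots of such trees of height $j-1$, then by induction at most $m'\D^{j-1}+\D(j-1)m'\D^{j-2}$ vertices would be marked.

Hence some neighbour $y$ of $x$ is the root of a complete $m'$-ary tree $T$ of height $\ell-1$ with marked leaves. Let $v$ be a leaf of $T$. Take a shortest path from $v$ to each vertex of $A_i$, using the tree path for $x$. Let $P$ be the union of these paths with $A_i$ removed. Every vertex of $T\cup P$ is within distance $\ell-1$ of a marked vertex, so $T\cup P$ avoids $Y$. Since $|P|\leq t\ell$, if $\ell\geq2$ then at least $m$ components of $T-y$ avoid $P$. Contracting $P$ into $y$ gives the required tree.
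\end{proof}

The constant $C$ obtained in this way is enormous. For the classes in the next section, and for bounded treewidth, we give explicit error terms.

\section{Excluding a Complete Minor}\label{sec:complete}

Let $\GG_t$ be the class of $K_t$-minor-free graphs, where $t\geq3$. This class is leaf-closed.

\begin{theorem}\label{complete}
For all $t\geq3$, $k\geq2$ and $\D\geq t^4$, with absolute implied constants,
\[N(\D,k,\GG_t)=\begin{cases}\Theta\big(t\sqrt{\log t}\,(\D-1)^\ell\big)&\text{if $k$ is odd,}\\
\Theta\big(t^{2/3}(\D-1)^\ell\big)&\text{if $k$ is even.}\end{cases}\]
\end{theorem}

We begin with the upper bounds, which hold for all $\D\geq3$. Lemma~\ref{light} with $U=V(G)$ and $m=M_\ell$ gives the following bound, which can also be derived, up to the constant, from \cite{BCE}.

\begin{corollary}\label{all}
$N(\D,k,\GG_t)\leq16dM_\ell+1$.
\end{corollary}

For even $k$ we use a theorem of DeVos et al.\ \cite{DDF}: for some absolute constant $c>0$, the line graph of every simple graph with average degree $D$ has a complete minor of order at least $cD^{3/2}$.

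\begin{proposition}\label{even}
If $k$ is even, then $N(\D,k,\GG_t)\leq\max\{8(t/c)^{2/3}M_\ell,\ 2^{16}td^3M_{\ell-1}\}$.
\end{proposition}

\begin{proof}
Let $G\in\GG_t$ have maximum degree at most $\D$, diameter at most $2\ell$, and $n\geq2^{16}td^3M_{\ell-1}$ vertices. Call $x$ \emph{heavy} if $|B_\ell(x)|>n/(64d)$. Let $S$ consist of $128dt$ heavy vertices, or of all heavy vertices if there are fewer. Take $\Gamma$ and $Z$ from Lemma~\ref{clique}. Then $|Z|\leq384td^2M_{\ell-1}\leq n/(128d)$.

For $v\notin Z$, the clique $F_v:=S\cap B_\ell(v)$ has fewer than $t$ vertices. Each $x\in S$ lies in more than $n/(128d)$ of these cliques, counted with multiplicity. Hence $|S|<128dt$, so $S$ contains every heavy vertex.

Any two balls of radius $\ell$ intersect. By Lemma~\ref{light}, at most $n^2/8$ pairs of them share a vertex that is not heavy. At most $n^2/128$ pairs of vertices meet $Z$. So for at least $n^2/4$ pairs $\{u,v\}$ outside $Z$ we can fix a vertex $x_{uv}\in F_u\cap F_v$.

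Keep each vertex outside $Z$ independently with probability $p:=1/(2M_\ell)$. Let $H$ be the graph on the kept vertices in which such a pair is an edge if $u$ and $v$ are the only kept vertices in $B_\ell(x_{uv})$. Then $\mathbb{E}|E(H)|\geq\frac{n^2}4\cdot\frac{p^2}2$ and $\mathbb{E}|V(H)|\leq pn$. So some outcome has average degree at least $pn/4=n/(8M_\ell)$.

The map $uv\mapsto x_{uv}$ is injective on $E(H)$, and it sends the edges at $u$ into the clique $F_u$. Thus $\Gamma$ contains the line graph of $H$, and $c(n/(8M_\ell))^{3/2}<t$.
\end{proof}

We now turn to the lower bound for odd $k$. The union bound below is in the style of Bollob\'as, Catlin and Erd\H{o}s \cite{BCEr}. The additional difficulty is that all pairs of cliques must touch. We make the cliques overlap so that they cannot themselves serve as branch sets.

\begin{proposition}\label{odd}
For large $t$ there is a touching pattern $(\Gamma,\FF)$ in which $\Gamma$ has no $K_t$-minor, the members of $\FF$ have size $O(\log t)$, $|V(\Gamma)|+|\FF|=O(t\log^{3/2}t)$, and $\nu^*(\FF)=\Omega(t\sqrt{\log t})$.
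\end{proposition}

\begin{proof}
Let $s:=\floor{\sqrt{\ln t}/20}$, $q:=64s^2$ and $z:=\floor{t/(64s)}$. Take $z$ disjoint copies of $L(K_q)$, and let $\FF$ be the set of all their stars. Then $st/2\leq|\FF|=zq\leq st$ and $\nu^*(\FF)\geq st/4$. For each pair of stars in different copies, independently pick a uniformly random vertex from each and join them. The resulting graph $\Gamma$ gives a touching pattern. It remains to exclude a $K_t$-minor.

Fix disjoint vertex sets $X_1,\dots,X_t$. We bound the probability that they are pairwise adjacent. Define
\[f(X,F):=\frac{|X\cap F|}{q-1},\qquad\sigma(X):=\sum_{F\in\FF}f(X,F),\qquad\phi(X):=-\sum_{F\in\FF}\ln(1-f(X,F)).\]
We remove at most $t/4$ of the sets $X_i$ in each of three rounds, none of which depends on the random edges.

First, since $\sum_i\sigma(X_i)\leq st$, we may remove the sets with $\sigma>4s$. Say a remaining set $X$ \emph{owns} $F$ if $f(X,F)>\frac12$, and call $1-f(X,F)$ the \emph{deficit} of $F$. A star has at most one owner, and a set owns at most $8s$ stars.

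Second, list the owned stars $F_1,F_2,\dots$ of one copy so that their deficits satisfy $\delta_1\leq\delta_2\leq\cdots$. At least $j(j-8s)/2$ pairs among $F_1,\dots,F_j$ have different owners. The common vertex of such a pair is missing from one of the two owners, and distinct pairs have distinct common vertices. Hence $j\delta_jq\geq j(j-8s)/2$, which gives $\delta_j\geq j/(4q)$ for $j>16s$. Remove the owners of the first $16s$ stars in each copy. This removes at most $16sz\leq t/4$ sets.

Third, since $-\ln(1-f)\leq2f$ for $0\leq f\leq\frac12$, the remaining sets satisfy
\[\sum_X\phi(X)\leq2|\FF|+z\sum_{j=1}^q\ln\frac{4q}j\leq2|\FF|+zq\ln(4e)\leq5st.\]
Remove those with $\phi>20s$.

At least $t/4$ sets remain. Each has $\sigma(X)(q-1)/2\leq2sq$ vertices, so it meets a common copy with at most $2sq^3$ others. For large $t$, there are thus at least $t^2/40$ pairs $\{X,Y\}$ of remaining sets such that no copy meets both. Only random edges can join such a pair. Since $1-xy\geq(1-x)^y$ for $0\leq x<1$ and $0\leq y\leq1$, the probability that none does is
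\[\prod_{F,F'\in\FF}\big(1-f(X,F)f(Y,F')\big)\geq e^{-\phi(X)\sigma(Y)}\geq e^{-80s^2}\geq t^{-1/5}.\]

Let $R$ count the non-adjacent pairs among these. Then $\mathbb{E}R\geq t^{9/5}/40$. There are at most $s^2t^2/2$ independent random edges, and changing one alters $R$ by at most 1. McDiarmid's inequality \cite{McD} gives
\[\mathbb{P}(R=0)\leq\exp\Big(-\frac{2(\mathbb{E}R)^2}{s^2t^2/2}\Big)\leq\exp\Big(-\frac{t^{8/5}}{400s^2}\Big).\]
There are at most $(t+1)^{|V(\Gamma)|}=\exp(O(t\log^{5/2}t))$ choices of $X_1,\dots,X_t$. So with high probability $\Gamma$ has no $K_t$-minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
The upper bounds follow from Corollary~\ref{all} and Proposition~\ref{even}, since $td^3/(\D-1)=O(\log^{3/2}t)$.

For the lower bounds we use Lemma~\ref{lower}. The one-vertex pattern handles bounded $t$, so assume that $t$ is large. A pattern is admissible if $\Gamma$ is $K_t$-minor-free and all members of $\FF$ have size at most $t-2$. Indeed, $\Gamma[m,0]$ is then a clique-sum of $\Gamma$ and graphs with fewer than $t$ vertices. For odd $k$, use Proposition~\ref{odd}. For even $k$, use the stars of $L(K_q)$ with $q:=\floor{(t-1)^{2/3}}$. This graph has fewer than $q^3/2<\binom t2$ edges, so it has no $K_t$-minor. In both cases $h\leq t^4/2\leq\D/2$.
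\end{proof}

Some lower bound on $\D$ is needed in Theorem~\ref{complete}, because the order never exceeds $M_k$. We have not determined the best threshold, or the leading constants as $t\to\infty$.

\section{Treewidth and Surfaces}\label{sec:tw}

We first replace the constants $3$ and $\frac32$ in the treewidth theorem of \cite{PW} by the optimal constant 1. The odd case is a standard argument (compare \cite{GPRS}). The even case sharpens the pair count in \cite{PW}.

\begin{theorem}\label{tw}
Let $\mathcal{T}_t$ be the class of graphs with treewidth at most $t$, where $t\geq2$. Then
\[N(\D,k,\mathcal{T}_t)\leq\begin{cases}(t+1)M_\ell&\text{if $k$ is odd,}\\
\sqrt{t+1}\,M_\ell+2(t+1)M_{\ell-1}&\text{if $k$ is even.}\end{cases}\]
Moreover, $\bo(\mathcal{T}_t)=t+1$ and $\sqrt{t+2}-1<\be(\mathcal{T}_t)\leq\sqrt{t+1}$.
\end{theorem}

\begin{proof}
Let $G\in\mathcal{T}_t$ be extremal, with $n$ vertices, and fix a tree decomposition of width at most $t$. The balls of radius $\ell$ are connected and pairwise touch. By the Helly property of subtrees, one bag meets them all. So $n\leq(t+1)M_\ell$. For odd $k$, the pattern $K_{t+1}$ with its singletons gives the matching lower bound.

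Let $k$ be even. Choose a bag $S$ such that each component of $G-S$ has at most $n/2$ vertices. Let $Z$ be the set of vertices within distance $\ell-1$ of $S$. Let $V_1,V_2,\dots$ be the vertex sets of the components with $Z$ removed. If one of them is larger than all the others together, shrink it until equality holds. Then $n':=\sum_i|V_i|\geq n-2|Z|$. We may assume that $n'>0$, and then $w_i:=|V_i|/n'\leq\frac12$ for all $i$.

If some $w_i$ equals $\frac12$, let $a_i:=1$ for one such $i$, and let all other $a_j$ be 0. Otherwise let $a_i:=1/(1-2w_i)$ for all $i$. Define $Q(y):=\sum_{i\neq j}a_iy_iy_j$, summing over ordered pairs. Then $Q(w)>0$. We claim that $Q(y)\leq Q(w)$ whenever $y\geq0$ and $\sum_iy_i=1$. Indeed, $Q(y)=\sum_ia_iy_i(1-y_i)$, so by concavity
\[Q(y)\leq Q(w)+\sum_ia_i(1-2w_i)(y_i-w_i)=Q(w).\]

For $x\in S$ let $y^x_i:=|B_\ell(x)\cap V_i|$. If $u\in V_i$ and $v\in V_j$ with $i\neq j$, then a shortest $uv$-path contains some $x\in S$. As $u,v\notin Z$, both lie in $B_\ell(x)$. Thus $|V_i||V_j|\leq\sum_xy^x_iy^x_j$. By the claim and homogeneity,
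\[(n')^2Q(w)\leq\sum_{x\in S}Q(y^x)\leq(t+1)M_\ell^2\,Q(w).\]
Since $|Z|\leq(t+1)M_{\ell-1}$, the upper bound follows.

For the lower bound, take the stars of $L(K_q)$ with $q:=\floor{2\sqrt{t+2}}-1$. The sets $\{\{a,b\}:a\leq j\leq b,\ a<b\}$, for $j\in[q]$, form a path decomposition of $L(K_q)$; see \cite{HW} for the exact treewidth. The $j$-th bag contains the $j$-th star and has size $j(q+1-j)-1\leq t+1$. A new vertex joined to a star can be placed in a new bag of size $q\leq t+1$. So the pattern is admissible, and $\be\geq q/2>\sqrt{t+2}-1$.
\end{proof}

Finally, let $\mathcal{E}_g$ be the class of graphs with Euler genus at most $g$. It is minor-closed and leaf-closed, so Theorem~\ref{main}(a) applies. We use the following result of Dailly et al.\ \cite{DDG}: every family of pairwise touching edges in a planar graph has fractional matching number at most $\frac92$, and this value is attained.

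\begin{theorem}\label{surfaces}
For every $g\geq0$,
\[\be(\mathcal{E}_g)=\tfrac32\qquad\text{and}\qquad\sqrt{6g}+2\leq\bo(\mathcal{E}_g)\leq\sqrt{6g}+14.\]
Moreover, $\bo(\mathcal{E}_0)=\frac92$. In particular, for all odd $k\geq3$ and all $\D\geq3$, with an absolute implied constant,
\[N(\D,k,\mathrm{planar})=\big(\tfrac92+O(1/\D)\big)(\D-1)^{(k-1)/2}.\]
\end{theorem}

\begin{proof}
The Euler genus of $K_{3,m}$ is unbounded, while a new vertex joined to one vertex or to both ends of an edge can always be embedded. So a pattern is admissible if and only if $\Gamma\in\mathcal{E}_g$ and each member of $\FF$ has size at most 2. An intersecting family of such sets has a common vertex or is the edge set of a triangle. Hence $\be=\frac32$.

In a touching pattern, replace each singleton $\{v\}\in\FF$ by a new pendant edge at $v$. This keeps the pattern touching and admissible, and does not decrease $\nu^*$. So we may assume that $\FF\subseteq E(\Gamma)$, and the planar case follows from the quoted result.

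For general $g$, let $W:=\nu^*(\FF)$. By Balinski's theorem \cite{Bal}, some optimal $w$ is supported on vertex-disjoint edges of weight 1 and odd cycles with weights $\frac12$. Its support covers a set $U$ of $2W$ vertices, each of total weight 1. Any two edges of the support contain equal or adjacent vertices. With Euler's formula, this gives
\[W^2=\sum_{e,f\in\FF}w(e)w(f)\leq|U|+2|E(\Gamma[U])|\leq2W+2(6W+3g).\]
Hence $W\leq\sqrt{6g}+14$.

The lower bound is known \cite{FP}. By the Map Colour Theorem, $\mathcal{E}_g$ contains the complete graph of order $\floor{(7+\sqrt{1+24g})/2}\geq\sqrt{6g}+2$, and its singletons form an admissible touching pattern.
\end{proof}

The exact value of $\bo(\mathcal{E}_g)$ for $g\geq1$ is left open.

\end{document}
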